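\documentclass[prl, twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\expt}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{Fermi-Liquid Nature of the Interacting Four-Dimensional Quantum Hall Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the density response at the edge of the Zhang-Hu fluid in the presence of short-range repulsion of any finite strength per particle. We prove that the response of the exact ground state tends, in the thermodynamic limit, to an explicit random-phase formula at all wavelengths and frequencies. The particle-hole continuum always survives. An unreconstructed edge is a Landau Fermi liquid whose Fermi surface is the isospin sphere. Isospin-dependent forces can stabilize bosons of helicity one and two there, but a scalar mode always outruns them.
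\end{abstract}

\maketitle

The four-dimensional quantum Hall fluid of Zhang and Hu \cite{ZH, HZ} has particle-hole operators at its edge that satisfy the Klein-Gordon, Maxwell and linearized Einstein equations. These bosons lie at the top of a continuum of other pairs. Elvang and Polchinski \cite{EP} showed that the flat edge is a family of one-dimensional fermion systems, one for each isospin direction, and Karabali and Nair \cite{KN} found that its effective action is not relativistic. Chong and Laughlin \cite{CL} computed the density response numerically, saw that it resembles that of an electron gas, and argued that the edge is a metal. These calculations, like later work on higher-dimensional edge correlations \cite{EOS}, concern free fermions. They leave open the case on which the proposal depends. Hu and Zhang expected repulsion to stabilize their bosons as it stabilizes zero sound, and hoped that interactions might also gap the continuum and leave a relativistic spectrum \cite{HZ}.

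We settle both points for short-range repulsive forces of finite strength per particle by calculating the response of the interacting ground state exactly. The result is given in Eqs.~\eqref{rpa} and \eqref{bare}. The bosons can indeed be stabilized, but {\it no part of the continuum is removed}, and the stabilized bosons do not share a light cone. For free fermions the result replaces the numerical curves of Ref.~\cite{CL} by the closed form \eqref{free}.

The answer has the form of the random-phase approximation \cite{PN}. That approximation has been justified for the correlation energy and excitation spectrum of a mean-field Fermi gas in a box of fixed size \cite{BNPSS, CHN}. Here the size of the system diverges compared with the range of the force. We deal with this by combining an energy estimate with a Lieb-Robinson bound \cite{LR}, a tool that Erd\H{o}s and Schlein \cite{ES} applied to mean-field dynamics.

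The fermions have isospin $p/2$ and occupy the lowest Landau level of a Yang monopole on $S^4$, in a potential $\lambda\cos\theta$ with $\theta$ the polar angle. Our unit of length is $\sqrt2\,\ell_0$, where $\ell_0$ is the magnetic length of Refs.~\cite{ZH, CL}, so the radius is $R=\sqrt{p/2}$. A point $x$ has height $y=R\cos\theta$ and position $g=(x_4-ix_i\sigma_i)/R\sin\theta\in{\rm SU}(2)$ on its latitude. A unit spinor $u$ gives an isospin direction $\bn=u^\dagger\boldsymbol\sigma u$. We write $z=(x,\bn)$, $\tilde u=gu$ and $\Psi=(u\cos\frac\theta2,\,\tilde u\sin\frac\theta2)$. The level consists of the homogeneous polynomials of degree $p$ in $\Psi$ \cite{ZH}. Its coherent states obey
\begin{equation}
\expt{z|z'}=(\Psi'^\dagger\Psi)^p,\qquad
\nu\!\int\! d^4x\,d\bn\,\ket z\bra z=1,
\label{complete}
\end{equation}
where $\int d\bn=1$ and $\nu\simeq p/4\pi^2$ is the particle density of the full level.

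The polynomials of degree $k$ in $(\Psi_1,\Psi_2)$ form mutually inequivalent irreducible representations of SO(4), of dimension $d_k=(k+1)(p-k+1)$. Their confining energy is $Y_k=(2k-p)/2R$ in units of $2\lambda R/(p+4)$, in which the Zhang-Hu speed of light is 1. We call this operator $\hat Y$. For any function $\varphi$,
\begin{multline}
\bra z\varphi(\hat Y)\ket{z'}=\sum_k\sqrt{\beta_k(y)\beta_k(y')}\\
\times(u'^\dagger u)^k(\tilde u'^\dagger\tilde u)^{p-k}\varphi(Y_k),
\label{overlap}
\end{multline}
where $\beta_k(y)=\binom pk\cos^{2k}\frac\theta2\,\sin^{2p-2k}\frac\theta2$. The local central limit theorem gives $R\beta_k(y)\to G(y-Y_k)$ for bounded $y$ and $Y_k$, with $G(y)=e^{-y^2}/\sqrt\pi$.

Let $e_a(\bn)$ be the real orthonormal spherical harmonics up to any fixed degree, with $e_0=1$, and let $\Gamma(O)$ denote the second quantization of a one-particle operator $O$. We define
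\begin{equation}
P_a(x)=\int d\bn\,e_a(\bn)\ket z\bra z,\qquad \rho_a(x)=\Gamma(P_a(x)),
\end{equation}
so that $\nu\rho_0$ is the particle density. The Hamiltonian is
\begin{equation}
{\cal H}=\Gamma(\hat Y)+\frac\nu2\sum_a\!\iint\! d^4x\,d^4x'\,V_a(x,x')\,\tilde\rho_a(x)\tilde\rho_a(x'),
\label{H}
\end{equation}
with $\tilde\rho_a=\rho_a-\delta_{a0}\bra zf_B(\hat Y)\ket z$. The choice $f_B(Y)=\Theta(-Y)$, with $\Theta(0)=1$, supplies a neutralizing background as in jellium. The choice $f_B=\frac12$ only shifts the chemical potential and means no background. We treat both.

The kernel $V_a$ is independent of $p$ and depends on $a$ only through the degree $l$ of $e_a$, so we also write $V_l$. It is the sum of a nonnegative multiple of $\delta^4(x-x')$ and a continuous function of the chord $|x-x'|$ that is positive definite on $\mathbf R^5$ and bounded by $Cw$, where
\begin{equation}
w(x,x')=(1+|x-x'|)^{-6}.
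\end{equation}
This is what we mean by a short-range repulsion. Constants $C$ may depend on the interaction but never on $p$. The term $l=0$ describes an ordinary pair potential $V_0/\nu$. Since $\nu$ particles share a unit volume, the factor $1/\nu$ is what keeps the energy per particle finite. We do not assume that $V$ is small.

Near the point $x_4=R$ of the equator we use coordinates $\br=(x_1,x_2,x_3)$ and $y$. Let $W_l=G*\bar V_l*G$, where $\bar V_l(y)=\int d^3r\,V_l(\br,y)$. The profile of the edge is fixed by the Hartree equations
\begin{equation}
\varepsilon(Y)=Y+[W_0*(f-f_B)](Y),\qquad f=\Theta(-\varepsilon).
\label{hartree}
\end{equation}
With the background the solution is $\varepsilon=Y$. Without it, put $\varepsilon_0=Y-\int_0^YW_0$ and $\delta f=f-\Theta(-Y)$. Minimize $\int\varepsilon_0\,\delta f+\frac12\int\delta f\,W_0*\delta f$ over $0\le f\le1$, with $\delta f$ supported in $|Y|\le1+\int|W_0|$. The functional is convex, weak-$*$ continuous and invariant under $\delta f(Y)\to-\delta f(-Y)$, so it has an odd minimizer. Its gradient $\varepsilon$ is real analytic and differs from $Y$ by at most $\frac12\int|W_0|$. Hence $\varepsilon$ has finitely many zeros $Y^F_j$, and the minimizer solves \eqref{hartree}. If $W_0(0)<1$ then $\varepsilon=\varepsilon_0$, which has a single zero, with slope $v=1-W_0(0)$. If $W_0(0)>1$ the edge reconstructs into several sheets, as it does in two dimensions \cite{CW}. This case is included.

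Let $\gamma=f(\hat Y)$ and fix the particle number at $N=\tr\gamma$. This is half-filling, and for $f=\Theta(-Y)$ it is exactly the filling of Ref.~\cite{CL}. Brackets denote expectations in the exact $N$-particle ground state of \eqref{H}, or in the equal mixture of ground states if there are several. The response function is
\begin{equation}
\chi_{ab}(x,x',t)=-i\nu\expt{[\rho_a(x,t),\rho_b(x')]},\qquad t\ge0.
\end{equation}
We prove that $\int_0^\infty e^{i\omega t}\chi_{ab}\,dt$ converges as $p\to\infty$, for fixed local coordinates and every $\omega$ with $\im\omega>0$. The limit, transformed with $\int d^3r'\,e^{i\bq\cdot(\br'-\br)}$, is the unique solution of
\begin{equation}
\chi=\chi^0+\chi^0V\chi,
\label{rpa}
\end{equation}
where the products include sums over $a$ and integrals over heights, and
\begin{multline}
\chi^0_{ab}(\bq,\omega;y,y')=e^{-q^2/2}\!\int\! d\bn\,e_ae_b\!\int\! dY\,G(y-Y)\\
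\times G(y'-Y)\,\frac{f(Y_-)-f(Y_+)}{\omega-\varepsilon(Y_+)+\varepsilon(Y_-)},
\label{bare}
\end{multline}
with $Y_\pm=Y\pm\bq\cdot\bn/2$.

We begin by showing that the ground state contains few pairs. Abbreviate $(a,x)$ by $\xi$, let $\int d\xi$ include the sum over $a$, and put $\delta\Gamma(O)=\Gamma(O)-\tr\gamma O$. Up to a constant, ${\cal H}=\Gamma(h)+{\cal H}_1$ with
\begin{align}
\begin{aligned}
h&=\hat Y+\nu\!\int\! d^4x\,U(x)P_0(x),\\
{\cal H}_1&=\frac\nu2\int d\xi\,\delta\rho(\xi)\Phi(\xi)\ge0 .
\end{aligned}
\end{align}
Here $\Phi(\xi)=\int d^4x'\,V_a(x,x')\delta\rho_a(x')$ is the fluctuating field, and $U(x)=\int d^4x'\,V_0(x,x')\bra{z'}\gamma-f_B(\hat Y)\ket{z'}$ is bounded. By symmetry $h=\varepsilon_p(\hat Y)$, where $\varepsilon_p(Y_k)-Y_k$ is the average of $U$ with the probability density $\nu\beta_k(y)/d_k$. Thus $\varepsilon_p-Y$ is bounded, and $\varepsilon_p\to\varepsilon$ uniformly on bounded sets.

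At $x=x'$, Eq.~\eqref{overlap} equals $(u'^\dagger u)^p$ times its diagonal value. In the Slater determinant $\gamma$, the variance of $\rho_a(x)$ is therefore at most $C\bar f(1-\bar f)/p$, where $\bar f(y)=\bra z\gamma\ket z$. By Hoeffding's inequality $\bar f(1-\bar f)$ has Gaussian tails in $y$, so the expectation of ${\cal H}_1$ in this determinant is at most $CR^3$. The true one-particle density matrix is SO(4) invariant and is specified by occupations $f_k$. The variational principle and ${\cal H}_1\ge0$ give
\begin{equation}
\sum_kd_k\,\varepsilon_p(Y_k)\,[f_k-f(Y_k)]\le CR^3 .
\label{energy}
\end{equation}
Put $\Delta_k=|f_k-f(Y_k)|$. Outside a fixed interval of $Y$, each term of \eqref{energy} is at least $d_k\Delta_k$. Inside it there are $O(R^5)$ states, and each term equals $d_k[|\varepsilon(Y_k)|\Delta_k+o(1)]$. Hence $\sum_kd_k\min(1,|\varepsilon(Y_k)|)\Delta_k=o(R^5)$. Because $\varepsilon$ has finitely many zeros,
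\begin{equation}
\delta^2\equiv R^{-1}+R^{-5}\sum_kd_k\Delta_k\to0 .
\end{equation}
With the background $\varepsilon_p=Y$ exactly, and \eqref{energy} gives $\delta=O(p^{-1/4})$.

This controls local fluctuations. Let $c^\dagger(\psi)$ create the state $\psi$, and write $c^\dagger(z)=c_+^\dagger(z)+c_-(z)$, where $c_+^\dagger(z)$ creates $(1-\gamma)\ket z$ and $c_-(z)$ creates $\gamma\ket z$. Then
\begin{equation}
\eta(z)^2\equiv\expt{c_+^\dagger c_++c_-^\dagger c_-}=\sum_k\beta_k(y)\Delta_k\le1 .
\end{equation}
The ratio $\beta_k/d_k$ is a binomial probability for $p+2$ trials divided by $\frac14(p+1)(p+2)\sin^2\theta$, so it is at most $CR^{-5}$ for $|y|\le R/2$. For larger $|y|$ we use $\eta\le1$ and $\delta\ge R^{-1/2}$. In both cases $\eta(z)\le C\delta(1+|y|)$.

Define $\|A\|_0^2=\expt{A^\dagger A}$, and let $O=\int d\mu\,\ket z\bra{z'}$ for some complex measure $\mu$. Then
\begin{equation}
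\|\delta\Gamma(O)\|_0\le2\!\int\!|d\mu|\,[\eta(z)+\eta(z')]+\|O\|_{\rm HS}.
\label{fluct}
\end{equation}
To see this, normal order $c^\dagger(z)c(z')$ in $c_\pm$. Three of the four terms end in an annihilation operator and are bounded by $\eta(z)$ or $\eta(z')$. The fourth gives the pair creation operator $B^\dagger=\int d\mu\,c_+^\dagger(z)c_-^\dagger(z')$. A singular value decomposition of $(1-\gamma)O\gamma$ shows that $[B,B^\dagger]\le\|O\|_{\rm HS}^2$, so $\|B^\dagger\|_0\le\|B\|_0+\|O\|_{\rm HS}$, and $B$ again ends in an annihilation operator. Estimates of this type are familiar from fermionic mean-field theory \cite{BPS}. Since $(p+1)P_0$ is a projector of rank $p+1$, we have $\|P_a\|\le C/R^2$ and $\|P_a\|_{\rm HS}\le C/R$. Equation \eqref{fluct} then yields
\begin{equation}
\|\Phi(\xi)\|_0\le C\delta(1+|y|).
\label{phi}
\end{equation}

We next bound the spread of a disturbance. Call $O$ $K$-local if
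\begin{equation}
\nu\int d\bn'\,|\bra zO\ket{z'}|\le Kw(x,x')
\end{equation}
for all $z$ and $x'$, and likewise for $O^\dagger$. By \eqref{complete} and the inequality $w*w\le Cw$, a product of $K$- and $K'$-local operators is $CKK'$-local. The identity is $C$-local because $\int d\bn'|\expt{z|z'}|=2\cos^p(\vartheta/2)/(p+2)$, where $\vartheta$ is the angle between $x$ and $x'$. It follows that $h-\hat Y$ is $C$-local too. The operator $e^{i\hat Yt}$ maps $\ket z$ to a coherent state whose position has moved by at most $|t|$, so it is $C(1+|t|)^6$-local. The Dyson series now shows that $e^{iht}$ is $Ce^{C|t|}$-local.

Denote evolution under $\Gamma(h)$ by $A_t$ and evolution under ${\cal H}$ by $A(t)$. Duhamel's formula reads
\begin{equation}
A(t)=A_t+\frac{i\nu}2\!\int_0^t\!\! ds\!\int\! d\xi'\,\{\Phi(\xi'),[\rho(\xi'),A_{t-s}]\}(s).
\label{duhamel}
\end{equation}
Fix a source $X=\nu\rho(\xi_0)$ and let $\kappa(x,t)=\sup_\bn\|[c^\dagger(z,t),X]\|$, in operator norm. We apply \eqref{duhamel} to $A=c^\dagger(z)$. The operator $\nu[\rho(\xi'),A_t]$ creates $\nu P(\xi')e^{iht}\ket z$, which is a superposition of coherent states at $x'$ with total weight at most $Ce^{Ct}w(x,x')$. Also $\|\Phi\|\le C$ and $\|[\rho(\xi,s),X]\|\le C\kappa(x,s)$. Commuting with $X$ gives
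\begin{multline}
\kappa(x,t)\le Ce^{Ct}w(x,x_0)\\
+C\!\int_0^t\! ds\,e^{C(t-s)}\!\int\! d^4x'\,w(x,x')\kappa(x',s).
\end{multline}
Gr\"onwall's lemma, applied to $\sup_x\kappa(x,t)/w(x,x_0)$, gives
\begin{equation}
\kappa(x,t)\le Ce^{Ct}w(x,x_0).
\label{LR}
\end{equation}
Although $X$ has norm of order $p$, this bound is independent of $p$. In particular $|\chi|\le Ce^{Ct}w$.

We can now close the equation of motion for the density. Define the Hermitian operator
\begin{equation}
J(\xi,\xi',t)=-i\nu[\rho(\xi)_t,\rho(\xi')]=\chi^0_p(\xi,\xi',t)+\delta J,
\end{equation}
where $\chi^0_p$ is its expectation in the determinant $\gamma$. It is the second quantization of $-i\nu e^{iht}P(\xi)e^{-iht}P(\xi')$ plus the adjoint. This one-particle operator has Hilbert-Schmidt norm at most $C/R$. Inserting \eqref{complete} on its left expresses it as a superposition of operators $\ket{z''}\bra{z'}$, whose total weight at position $x''$ is at most $Ce^{Ct}w(x,x')w(x,x'')\,d^4x''$. Equations \eqref{fluct} and \eqref{LR} therefore give
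\begin{align}
\begin{aligned}
|\chi^0_p|&\le Ce^{Ct}w(x,x'),\\
\|\delta J\|_0&\le C\delta e^{Ct}(1+|y|),\\
\|[J(s),X]\|&\le Ce^{C(t+s)}w(x,x').
\end{aligned}
\label{J}
\end{align}
Take $A=\rho(\xi)$ in \eqref{duhamel}, commute with $-iX$, and average. The result is the exact identity
\begin{multline}
\chi(\xi,\xi_0,t)=\chi^0_p(\xi,\xi_0,t)+{\cal E}\\
+\int_0^t\! ds\,[\chi^0_p(t-s)V\chi(s)](\xi,\xi_0),
\label{volterra}
\end{multline}
in which
\begin{multline}
{\cal E}=\expt{\delta J(\xi,\xi_0,t)}-\frac i2\int_0^t\! ds\!\int\! d\xi'\\
\times\bigl\langle\{[\Phi,X],\delta J\}+\{\Phi,[J,X]\}\bigr\rangle .
\end{multline}
Under the integral, $\Phi=\Phi(\xi')$ and $J=J(\xi,\xi',t-s)$ are both evolved to time $s$. Each anticommutator contains one factor that is bounded in operator norm and integrable in $x'$, and one Hermitian factor that is small in $\|\cdot\|_0$. The latter norm does not depend on $s$, because the state is stationary. From \eqref{phi}, \eqref{LR} and \eqref{J} we obtain $|{\cal E}|\le C\delta e^{Ct}(1+|y|)$. Since $\int d^4x'\,w(x,x')(1+|y'|)\le C(1+|y|)$, Gr\"onwall's lemma shows that $\chi$ differs from the solution of \eqref{volterra} with ${\cal E}=0$ by at most $C\delta e^{Ct}(1+|y|)$. This tends to zero.

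It remains to find the limit of
\begin{equation}
\chi^0_p=2\nu\im\!\iint\! d\bn\,d\bn'e_a(\bn)e_b(\bn')\bra{z'}\gamma e^{iht}\ket z\bra ze^{-iht}\ket{z'}.
\label{chip}
\end{equation}
We use SO(4) to put $x$ at $\br=0$ and $u=\tilde u=(1,0)$. Let $r_\parallel$ and $r_\perp$ be the components of the position of $x'$ along and across $\bn$. Write $u'=(\sqrt{1-|\alpha|^2},\alpha)$ and $\tilde u'=(e^{-i\tau}\sqrt{1-|\tilde\alpha|^2},\tilde\alpha)$. For $\alpha=O(1/R)$, the relation $\tilde u'=g'u'$ gives $R\tau\to r_\parallel$ and $R|\tilde\alpha-\alpha|\to r_\perp$. Put $\zeta=R(\alpha+\tilde\alpha)$ and $S(Y)=[G(y-Y)G(y'-Y)]^{1/2}$. For bounded, piecewise continuous $\varphi$, Eq.~\eqref{overlap} becomes
\begin{multline}
e^{-ip\tau/2}\bra z\varphi(\hat Y)\ket{z'}\to e^{-(r_\perp^2+|\zeta|^2)/4}\\
\times\int dY\,S(Y)\,e^{-ir_\parallel Y}\varphi(Y).
\end{multline}
The phase $p\tau/2$ cancels in \eqref{chip}, and we may replace $\varepsilon_p$ by $\varepsilon$. For large $p$ the sum \eqref{overlap} is bounded by $e^{-p|\alpha|^2/5}\sup|\varphi|$, so dominated convergence applies to the $\bn'$ integral and sets $\bn'=\bn$ in $e_b$. With $d\bn'=d^2\alpha/\pi$ we have $\nu\int d\bn'e^{-|\zeta|^2/2}\to1/4\pi^2$. Therefore
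\begin{multline}
\chi^0_p\to\frac{-i}{4\pi^2}\int d\bn\,e_ae_b\,e^{-r_\perp^2/2}\!\iint\! dY_+dY_-\,S(Y_+)S(Y_-)\\
\times[f(Y_-)-f(Y_+)]\,e^{i[\varepsilon(Y_-)-\varepsilon(Y_+)]t+ir_\parallel(Y_--Y_+)} .
\end{multline}
Fourier transformation sets $Y_+-Y_-=\bq\cdot\bn$, and then $S(Y_+)S(Y_-)=G(y-Y)G(y'-Y)e^{-(\bq\cdot\bn)^2/2}$. The time integral produces \eqref{bare}. The first bound in \eqref{J} dominates every term of the Volterra series for \eqref{volterra}, so the series converges term by term. This proves \eqref{rpa} for large $\im\omega$.

Analyticity extends the result to the upper half plane. In \eqref{bare} the numerator never has the opposite sign to $\varepsilon(Y_+)-\varepsilon(Y_-)$, so $\im(\omega\chi^0)\le0$ as an operator. Consequently $1-V^{1/2}\chi^0V^{1/2}$ has an inverse of norm at most $|\omega|/\im\omega$. The solution of \eqref{rpa} is thus unique, analytic for $\im\omega>0$, and integrable in $\bq$. At finite $p$, the Lehmann representation bounds $|\omega\chi(\omega)-i\Lambda\chi(i\Lambda)|$ on compact sets by
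\begin{equation}
C\nu\sum_E\frac{E\,|\rho(\xi)_{0E}\,\rho(\xi')_{E0}|}{\Lambda^2+E^2},
\end{equation}
where $E\ge0$ runs over the excitations. By the Schwarz inequality this is at most $C|\chi(\xi,\xi,i\Lambda)\chi(\xi',\xi',i\Lambda)|^{1/2}$, which \eqref{LR} bounds for large $\Lambda$. Vitali's theorem completes the proof.

The formula can be checked against the free model. For $V=0$ and $y=y'=0$, the variable $\bq\cdot\bn$ is uniform on $[-q,q]$ and the integrals give, for $\omega>0$,
\begin{equation}
-\im\chi_{00}=\sqrt{\frac\pi8}\;\frac{e^{-q^2/2}}q\,{\rm erf}\Bigl(\frac\omega{\sqrt2}\Bigr)\,\Theta(q-\omega).
\label{free}
\end{equation}
Multiplied by $\nu$, this is the thermodynamic limit of the quantity studied in Ref.~\cite{CL}. It has the linear onset found there, and in the original units its threshold is $\omega=2\lambda\ell_0^2q$, as it should be.

Returning to the interacting edge, we first ask whether the continuum can be gapped. At fixed $q\neq0$ the pair energies in \eqref{bare} fill an interval $0<\omega<\omega_q$, with $\omega_q=q$ in jellium. The operator $\chi$ is trace class. It also obeys $\im(\omega\chi)\le0$, because $\chi=Z^\dagger(\chi^0-\chi^{0\dagger}V\chi^0)Z$ with $Z=(1-V\chi^0)^{-1}$. If it had no absorption in some subinterval, it would continue analytically across that subinterval with compact Hermitian values. By the analytic Fredholm theorem, $\chi^0=\chi(1+V\chi)^{-1}$ would be meromorphic and Hermitian there. Its absorption would consist of isolated lines, which it does not. So for every interaction in our class and every $q$, the absorption fills the whole continuum down to zero frequency. For isospin-independent forces we may keep $a=0$ alone, and the statement then concerns the density response itself.

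At long wavelengths the response is that of Landau's theory \cite{Landau, PN}. Suppose that the slopes $v_j=\varepsilon'(Y_j^F)$ are nonzero, as they always are with the background or when $W_0(0)<1$. As $q\to0$ at fixed $\omega/q$,
\begin{align}
\begin{aligned}
\chi^0&\to\sum_j\frac{G(y-Y_j^F)\,G(y'-Y_j^F)}{|v_j|}\,M\Bigl(\frac\omega{v_jq}\Bigr),\\
M_{ab}(s)&=\int d\bn\,e_ae_b\,\frac{\hat\bq\cdot\bn}{s-\hat\bq\cdot\bn}.
\end{aligned}
\end{align}
Here $M_{00}=\frac s2\ln\frac{s+1}{s-1}-1$ is the long-wavelength Lindhard function. Each zero of $\varepsilon$ contributes a Fermi sphere, with points $\bn$ and velocities $v_j\bn$. For an unreconstructed edge, which has one sphere, \eqref{rpa} becomes
\begin{equation}
\chi=\frac{G(y)G(y')}v\,M(1-FM)^{-1},\qquad F_l=\frac{W_l(0)}v .
\label{landau}
\end{equation}
The diagonal matrix $F$ contains the Landau parameters, in the normalization that absorbs the usual factor $1/(2l+1)$. Since $M(0)=-1$ and $\im M_{00}=-\pi s/2$, the low-frequency absorption is
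\begin{equation}
-\im\chi_{00}\simeq\frac{\pi\,G(y)G(y')}{2v^2(1+F_0)^2}\,\frac\omega q .
\end{equation}
Without the background, $v(1+F_0)=1$, so the static response is not renormalized. This is a second check, since a rigid shift of the edge costs no interaction energy.

The thermodynamics is also metallic. Let $\Omega(T)$ be the grand potential of \eqref{H} and $\Omega_h(T)$ that of ${\cal H}-{\cal H}_1$. Positivity and the Peierls-Bogoliubov inequality give $0\le\Omega-\Omega_h\le\expt{{\cal H}_1}_h$, the average being in the thermal state of $\Gamma(h)$. We divide by $2\pi^2R^3\nu\simeq R^5$, the number of states per unit $Y$ at the equator, and let $p\to\infty$. The thermal part of $\Omega_h$ becomes
\begin{equation}
-T\!\int\! dY\ln(1+e^{-|\varepsilon|/T})=-\frac{\pi^2T^2}6\sum_j\frac1{|v_j|}+O(T^4).
\end{equation}
The variance part of $\expt{{\cal H}_1}_h$ is $O(R^3)$, by the argument preceding \eqref{energy}, and drops out. The mean part becomes $\frac12\int\delta f_T\,W_0*\delta f_T$ with $\delta f_T=(e^{\varepsilon/T}+1)^{-1}-f$, which is $O(T^4)$ by the Sommerfeld expansion. As $\Omega$ is concave in $T$, difference quotients with step $T^2$ determine its slope. The entropy per unit edge volume is
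\begin{equation}
\nu\Bigl[\frac{\pi^2T}3\sum_j\frac1{|v_j|}+O(T^2)\Bigr].
\end{equation}
It is linear in $T$, where a relativistic vacuum would give $T^3$.

Finally, the undamped bosons are the poles of \eqref{landau} at speeds $vs$ with $s>1$. They are Landau's zero sounds, and have definite helicity $m$ about $\hat\bq$. In the harmonics of helicity $m$, the matrix of $\hat\bq\cdot\bn$ couples only degrees $l-1$ and $l$, with entries $[(l^2-m^2)/(4l^2-1)]^{1/2}$. The series $M=\sum_{j\ge1}(\hat\bq\cdot\bn/s)^j$ then shows that every entry of $M$ is positive and decreases strictly with both $s$ and $|m|$. Restrict $F^{1/2}MF^{1/2}$ to the degrees $l\ge|m|$ with $F_l>0$. By the Perron-Frobenius theorem its largest eigenvalue also decreases strictly with $s$ and $|m|$, and it vanishes as $s\to\infty$. The fastest mode of helicity $m$ lies at the value $s_m$ where this eigenvalue equals 1. Hence a mode of one helicity implies modes of all lower helicities, and
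\begin{equation}
s_0>s_1>s_2>\dots>1
\end{equation}
for as many as exist. For $m=0$ the entries diverge as $s\to1$, so any nonzero $F$ binds a scalar. At $s=1$ the diagonal entries for $l=m=1$ and $l=m=2$ are $\frac12$ and $\frac14$. Thus $F_1>2$ suffices to bind a ``photon'' and $F_2>4$ a ``graviton.'' Even if the continuum were ignored, these bosons could not be made Lorentz invariant, because the scalar is always faster.

Our proof takes $p\to\infty$ before the temperature, wave vector or $\im\omega$ is sent to zero. It does not cover attractive forces, pair energies much larger than $1/\nu$, or the fractional states. Within the lowest Landau level of the half-filled droplet, a relativistic edge would have to be sought outside the repulsive interactions treated here, all of which leave the particle-hole continuum in place.

\end{document}
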